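\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,float,hyperref}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\p{\mathbb{P}}
\def\z{\mathbb{Z}}
\def\s{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\ii{\mathrm{i}}
\def\rank{\operatorname{rank}}
\def\Det{\operatorname{Det}}
\def\Sym{\operatorname{Sym}}
\def\Ann{\operatorname{Ann}}
\def\Tor{\operatorname{Tor}}
\def\wrk{\operatorname{\mathbf{WR}}}
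\def\crk{\operatorname{\mathbf{CR}}}
\def\brk{\operatorname{\underline{\mathbf{R}}}}
\def\bwrk{\operatorname{\underline{\mathbf{WR}}}}
\def\bcrk{\operatorname{\underline{\mathbf{CR}}}}
\def\ld{\lambda}
\def\wt{\widetilde}

\title[The border Waring rank of the determinant]{The border Waring rank of the determinant is $\Omega(4^n/\sqrt{n\log n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $n\times n$ determinant has border Waring rank at least a constant times $\binom{2n}{n}/\sqrt{\log n}$ in characteristic zero. No linear rank method can prove more than $\binom{2n}{n}$. The proof rests on a lower bound for the border rank of an arbitrary form in terms of the graded Betti numbers of its apolar algebra. We also prove that the border \emph{tensor} rank of the $m\times(m+c)$ permanent tensor is exactly $2^m$ when $m$ is large and $c\ge 9\sqrt{m\log_2m}$.
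\end{abstract}
\maketitle

\section{Introduction}

The partial derivatives of the determinant
\[
	\Det_n=\sum_{\sigma\in\mathfrak{S}_n}\operatorname{sgn}(\sigma)\,x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}
\]
span the space of minors of an $n\times n$ matrix, whose dimension is
\begin{equation}\label{eqn:minors}
	\sum_{q=0}^n\binom nq^2=\binom{2n}{n}.
\end{equation}
The largest term of this sum has order $4^n/n$, and the whole sum has order $4^n/\sqrt n$. The published lower bounds for the Waring rank of $\Det_n$ have the order of the whole sum. Once limits are allowed, they have only the order of the largest term.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. For a form $f$ of degree $d$, the \emph{Waring rank} $\wrk(f)$ is the least number of $d$-th powers of linear forms that sum to $f$. The \emph{cactus rank} $\crk(f)$ is the least length of a finite subscheme of the Veronese variety whose span contains $[f]$. The \emph{border Waring rank} $\bwrk(f)$ and the \emph{border cactus rank} $\bcrk(f)$ are obtained by taking Zariski closures of the loci $\wrk\le r$ and $\crk\le r$. The number $\bcrk(f)$ is the smallest of the four.

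Gurvits observed that catalecticants give $\bwrk(\Det_n)\ge\binom{n}{\lfloor n/2\rfloor}^2$ (see \cite[Section 9]{LT10}). Farnsworth \cite{Far16} improved this by a factor $1+\Theta(n^{-3})$ with Koszul--Young flattenings, and we know of no better published bound for large $n$. For the cactus rank, Shafiei \cite{Sha15} obtained half of the sum \eqref{eqn:minors} from the inequality of Ranestad and Schreyer \cite{RS11}, and Derksen and Teitler \cite{DT15} obtained about three quarters of it. These arguments do not pass to limits.

\begin{table}[H]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
rank & bound & order & reference\\
\hline
$\bwrk$ & $\ge\binom{n}{\lfloor n/2\rfloor}^2$ & $4^n/n$ & \cite{LT10}\\
$\bwrk$ & $\ge(1+\Theta(n^{-3}))\binom{n}{\lfloor n/2\rfloor}^2$ & $4^n/n$ & \cite{Far16}\\
$\crk$ & $\ge\binom{2n}{n}-\binom{2n-2}{n-1}$ & $4^n/\sqrt n$ & \cite{DT15}\\
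$\crk$ & $\le\binom{2n}{n}$ & $4^n/\sqrt n$ & \cite{BR13}\\
\hline
\end{tabular}
\medskip
\caption{Earlier bounds for $\Det_n$}
\end{table}

Our main result recovers the whole sum in the border setting, up to the square root of a logarithm.

\begin{thmintro}\label{thmintro:det}
For all sufficiently large $n$,
\[
	\bwrk(\Det_n)\ge\bcrk(\Det_n)\ge\frac{1}{200\sqrt{\log_2n}}\binom{2n}{n}.
\]
\end{thmintro}

The cactus rank of a form is at most the dimension of the space of all its partial derivatives \cite{BR13}. Hence Theorem \ref{thmintro:det} determines $\bcrk(\Det_n)$ up to a factor $O(\sqrt{\log n})$. By the cactus barrier \cite{Gal17,Buc26}, no flattening or other linear rank method can improve it by more than this factor.

Our starting point is the theorem of Han \cite{Han26} that $\bwrk(x_1\cdots x_n)=2^{n-1}$, which closed a gap of the same size $\sqrt n$. Han showed by a parity argument that a Young flattening proposed by Oeding \cite{Oed16} is invertible, and pointed out how hard it is to find ranks of Young flattenings in general. We bound these ranks from below in terms of the graded Betti numbers of the apolar algebra (Theorem \ref{thm:betti}). Han's theorem is the case in which the resolution is a Koszul complex on quadrics. The method is to pair the resolution with a supernatural vector bundle, as Eisenbud and Schreyer \cite{ES09} did in their proof of the Boij--S\"oderberg conjectures. Syzygies were used in a different way by Boij and Teitler \cite{BT20} to bound $\wrk(\Det_3)$.

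The same tools apply to the border tensor rank $\brk$, where the summands need not be symmetric. Regard the monomial $x_0^cx_1\cdots x_m$ as a multilinear form in $m+c$ vectors. When their zeroth coordinates are set to $1$, it becomes a multiple of the permanent of an $m\times(m+c)$ matrix. For $c=1$ it is the usual permanent tensor of order $m+1$, and Han \cite[Section 4.2]{Han26} left open whether its border tensor rank is $2^m$. The corresponding statements without limits, for the tensor rank when $c=1$ and for the cactus rank for every $c\ge1$, were recently proved in \cite{HJKKS26}. Ordinary flattenings reach $2^m$ only when $c\ge m$, and they give $O(c\,2^m/\sqrt m)$ in general.

\begin{thmintro}\label{thmintro:perm}
Let $m$ be sufficiently large.
\begin{enumerate}
\item If $c\ge9\sqrt{m\log_2m}$, then $\brk(x_0^cx_1\cdots x_m)=\bwrk(x_0^cx_1\cdots x_m)=2^m$.
\item If $c\ge33\log_2m$, then $(1-m^{-20})2^m\le\brk(x_0^cx_1\cdots x_m)\le2^m$.
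\end{enumerate}
\end{thmintro}

We do not settle the case $c=1$.

\section{Vector bundles, representations, and random subsets}

Let $V$ be a vector space of dimension $N\ge2$, let $\p V$ be the space of lines in $V$, and let $Q=(V\otimes\cO)/\cO(-1)$. Put $S=\Sym(V^*)$. We view a form $f\in\Sym^dV$ as a linear functional on $S_d=H^0(\cO(d))$. For a finite set $X\subset\z$, write
\[
	\Delta(X)=\prod_{x,x'\in X,\ x<x'}(x'-x),\qquad \delta_a=\Delta(\{1,\dots,a\}).
\]

\subsection{Flattenings from vector bundles}
Let $\cL$ be the line bundle defining a Veronese or Segre embedding, and let $E$ be a vector bundle on the same variety. An element $f\in H^0(\cL)^*$ defines a bilinear form
\[
	C_E(f):H^0(E)\times H^0(E^\vee\otimes\cL)\longrightarrow H^0(\cL)\xrightarrow{\ f\ }\Bbbk .
\]

\begin{theorem}[\cite{LO13,Gal17}]\label{thm:flattening}
The border rank and the border cactus rank of $f$ with respect to this embedding are at least $\rank C_E(f)/\rank E$.
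\end{theorem}

For $E=\s_\ld Q$ and a partition $\ld$ with $\ld_1\le d$, the form $C_E(f)$ is the Young flattening $\s_\ld V\to\s_{(d,\ld)}V$.

\subsection{The theorems of Bott and Kostant}
We use Bott's theorem in the following form (see \cite[Chapter 4]{Wey03} and \cite{ES09}).

\begin{theorem}[Bott]\label{thm:bott}
Let $\ld=(\ld_1\ge\dots\ge\ld_{N-1})$ and $E=\s_\ld Q$. Call the integers $z_i=\ld_{N-i}+i$, $1\le i\le N-1$, the \emph{roots} of $E$. If $j$ is a root, then $E(-j)$ has no cohomology. Otherwise it has cohomology only in degree $\#\{i\mid z_i<j\}$, of dimension
\[
	\frac{\rank E}{(N-1)!}\prod_{i=1}^{N-1}|z_i-j|.
\]
\end{theorem}

Every set of $N-1$ integers is the set of roots of such a bundle. Twisting by $\cO(1)$ adds $1$ to each $\ld_i$ and to each root.

Let $\mathfrak n\subset\mathfrak{gl}_{a+b}$ be the lower left $b\times a$ block. An irreducible representation $M$ of $\mathfrak{gl}_{a+b}$ is a graded module over the polynomial ring $\Sym(\mathfrak n)$, with the highest weight vector in degree $0$. Its $\Tor$ groups with $\Bbbk$ are the Lie algebra homology groups $H_i(\mathfrak n,M)$. Kostant's theorem and Weyl's dimension formula describe them as follows.

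\begin{theorem}[\cite{Kos61}]\label{thm:kostant}
Let $\nu$ be the highest weight of $M$, let $\Omega$ be a translate of $\{\nu_i-i\mid 1\le i\le a+b\}$, and let $X_0$ consist of the $a$ largest elements of $\Omega$. Then $\Tor(M,\Bbbk)$ has one summand for each partition $\Omega=X\sqcup Y$ with $|X|=a$. This summand has dimension $\Delta(X)\Delta(Y)/(\delta_a\delta_b)$ and lies in $\Tor_i(M,\Bbbk)_j$, where
\[
	i=\#\{(x,y)\in X\times Y\mid x<y\},\qquad j=\sum_{x\in X_0}x-\sum_{x\in X}x.
\]
\end{theorem}

\subsection{A concentration inequality}
For a partition $\Omega=X\sqcup Y$ we have
\begin{equation}\label{eqn:ensemble}
	\Delta(X)\Delta(Y)=\Delta(\Omega)\,\Delta(X)^2\prod_{x\in X}\ \prod_{x'\in\Omega\setminus\{x\}}|x-x'|^{-1}.
\end{equation}
Thus the dimensions in Theorem \ref{thm:kostant} define a discrete orthogonal polynomial ensemble in the sense of \cite{Joh01}. We need a tail bound for such ensembles that is uniform in the weight. The reduction to independent Bernoulli variables below is standard \cite{HKPV06}, and the estimate of their means is a form of Zolotarev's rational function argument (compare \cite{BeT17}).

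\begin{lemma}\label{lem:concentration}
Let $\Omega\subset\z$ be a finite set of diameter at most $2n$ with $|\Omega|\ge n$, let $\mu$ be a positive function on $\Omega$, and put $k=\lceil\log_24n\rceil$. Choose an $n$-element subset $X\subseteq\Omega$ with probability proportional to $\Delta(X)^2\prod_{x\in X}\mu(x)$. Fix an integer $\theta$ with $\min\Omega\le\theta<\max\Omega$, and put $I=\{x\in\Omega\mid x\le\theta\}$ and $\xi=|X\cap I|$.

Give the real polynomials of degree less than $n$ the inner product $\langle g,g'\rangle=\sum_\Omega\mu gg'$, and define an operator $G$ by $\langle Gg,g'\rangle=\sum_I\mu gg'$. Then
\begin{equation}\label{eqn:generating}
	\mathbb E[z^\xi]=\det(1+(z-1)G).
\end{equation}
If $q_0$ is the number of eigenvalues of $G$ greater than $1/2$, then for every integer $w\ge4k$,
\[
	\Pr[\xi\ge q_0+w]\le3^{-w^2/k}\quad\text{and}\quad\Pr[\xi\le q_0-w]\le3^{-w^2/k}.
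\]
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\sum_X\Delta(X)^2\prod_X\mu$ is the Gram determinant of $1,x,\dots,x^{n-1}$. Multiplying $\mu$ by $z$ on $I$ and dividing gives \eqref{eqn:generating}. Hence $\xi$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues $0\le\kappa_1\le\dots\le\kappa_n\le1$ of $G$.

Put $\hat x=2(x-\theta)-1$. Then $1\le|\hat x|\le2^k$ on $\Omega$, and $\hat x$ is negative exactly on $I$. Let
\[
	u=\prod_{t=0}^{k-1}(\hat x+2^t),\qquad v=\prod_{t=0}^{k-1}(\hat x-2^t).
\]
For $1\le y\le2^k$, each ratio $|y-2^t|/(y+2^t)$ is at most $1$, and one of them is at most $1/3$. So $|u|\le|v|/3$ on $I$, and $|v|\le|u|/3$ on $\Omega\setminus I$.

Suppose that $a>k$ and $\kappa_a<1$, and put $\rho=\kappa_a/(1-\kappa_a)$. Every $g$ in the span of the first $a$ eigenvectors satisfies $\sum_I\mu g^2\le\rho\sum_{\Omega\setminus I}\mu g^2$. The multiples of $v$ in this span form a space of dimension at least $a-k$. Multiplication by $u/v$ maps it injectively to a space of polynomials of degree less than $n$, on which the same inequality holds with $\rho/81$. The min--max principle gives
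\[
	\frac{\kappa_{a-k}}{1-\kappa_{a-k}}\le\frac1{81}\cdot\frac{\kappa_a}{1-\kappa_a}.
\]
Therefore the eigenvalues not exceeding $1/2$ can be arranged in $k$ sequences, each bounded termwise by $1,81^{-1},81^{-2},\dots$. The $r$-th elementary symmetric function of this geometric sequence equals $81^{-\binom r2}\prod_{i=1}^r(1-81^{-i})^{-1}$, which is at most $2\cdot81^{-\binom r2}$.

If $\xi\ge q_0+w$, then at least $w$ of the Bernoulli variables with mean at most $1/2$ are equal to $1$. By the union bound and convexity, this has probability at most
\[
	\sum_{r_1+\dots+r_k=w}2^k\,81^{-\sum_i\binom{r_i}2}\le2^{w+2k}\,9^{w-w^2/k}\le3^{3w-2w^2/k}\le3^{-w^2/k}.
\]
The other tail follows by exchanging $I$ with $\Omega\setminus I$ and $u$ with $v$.
\end{proof}

\section{Border ranks from syzygies}

\subsection{A lower bound in terms of Betti numbers}
Let $f\in\Sym^dV$ be nonzero with $d\ge1$, and put $D=N+d$. The apolar algebra $A=S/\Ann(f)$ is Artinian and Gorenstein. Its minimal free resolution has terms $F_i=\bigoplus_jS(-j)^{\beta_{i,j}}$, with $F_0=S$, $F_N=S(-D)$, and $\beta_{i,j}=\beta_{N-i,D-j}$. For $0\le j\le D$ we normalize the entries in row $q$ of the Betti table by setting
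\begin{equation}\label{eqn:normalized}
	b_q(j)=\beta_{j-q,j}\Big/\binom Dj,\qquad\text{so that}\qquad b_q(j)=b_{d-q}(D-j).
\end{equation}

\begin{theorem}\label{thm:betti}
Choose integers $0=a_0<a_1<\dots<a_{d+1}=D$ and $0\le h\le d$. Put
\[
	\Pi(x)=\prod_{l=0}^{d+1}(x-a_l),\qquad\gamma_l=\frac{D!}{(N-1)!\,|\Pi'(a_l)|}.
\]
Then $\bcrk(f)\ge\mathcal M-\mathcal E$, where
\begin{align*}
	\mathcal M&=\sum_{l=0}^h\gamma_l\sum_q(-1)^{q-l}b_q(a_l),\\
	\mathcal E&=\sum_{l=1}^h\gamma_l\sum_{q\ge l}b_q(a_l)+\sum_{l=h+1}^d\gamma_l\sum_{q<l}b_q(a_l).
\end{align*}
\end{theorem}

\begin{proof}
Let $E=\s_\ld Q$ have as its roots the $N-1$ elements of $\{0,\dots,D\}$ other than the $a_l$. By Theorem \ref{thm:bott}, the only nonzero groups $H^i(E(-j))$ with $0\le j\le D$ have $j=a_l$ and $i=a_l-l$, and
\begin{equation}\label{eqn:cohomology}
	h^{a_l-l}(E(-a_l))=\rank E\cdot\gamma_l\Big/\binom D{a_l}.
\end{equation}

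We first express $C_E(f)$ through the resolution. The associated complex of sheaves $\wt F$ is exact. It therefore defines a class
\[
	\eta\in\operatorname{Ext}^{N-1}(\cO,\cO(-D))=H^{N-1}(\cO(-D))=S_d^* .
\]
For $g\in S_d$, the product $g\eta$ is the image of $g$ under the $N-1$ successive connecting maps of $\wt F(d)$. The kernel of the first one is $\Ann(f)_d$. The others are injective, because line bundles on $\p V$ have no intermediate cohomology. So $\eta$ is a nonzero multiple of $f$. By Serre duality, $C_E(f)$ has the same rank as the cup product
\[
	\eta:H^0(E)\longrightarrow H^{N-1}(E(-D)).
\]

Let $K=\wt F\otimes E$, with $\wt F_i\otimes E$ in cohomological degree $-i$. Let $K_j\subseteq K$ be the subcomplex coming from the generators of degree at most $j$. Then $K_0=E$, $K_D=K$, and $K/K_{D-1}=E(-D)[N]$. Put $K'=K_{a_h}$. Since $K$ is exact, the cup product with $\eta$ is, up to sign, the composite
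\begin{equation}\label{eqn:composite}
	\HH^0(K_0)\longrightarrow\HH^0(K')\longrightarrow\HH^0(K_{D-1})\cong H^{N-1}(E(-D)).
\end{equation}
The cokernel of the first map embeds in $\HH^0(K'/K_0)$. The kernel of the second is a quotient of $\HH^{-1}(K_{D-1}/K')$. Exactness of $K$ also gives $\HH^\tau(K')\cong\HH^{\tau-1}(K/K')$, which we use for $\tau<0$. Hence the rank of \eqref{eqn:composite} is at least
\begin{multline}\label{eqn:rank}
	\chi(K')-\sum_{\tau\ge1}\dim\HH^\tau(K')-\dim\HH^0(K'/K_0)\\
	-\sum_{\tau\le-2}\dim\HH^\tau(K/K')-\dim\HH^{-1}(K_{D-1}/K').
\end{multline}

By minimality, $K_j/K_{j-1}=\bigoplus_iE(-j)^{\beta_{i,j}}[i]$ with zero differential. It has no hypercohomology unless $j$ is some $a_l$, and \eqref{eqn:cohomology} gives
\[
	\dim\HH^\tau(K_{a_l}/K_{a_l-1})=\rank E\cdot\gamma_l\,b_{l+\tau}(a_l).
\]
For $l=0$ only $\tau=0$ occurs, and for $l=d+1$ only $\tau=-1$ occurs. Euler characteristics are additive along the filtration, and the dimensions of the groups $\HH^\tau$ are subadditive. So $\chi(K')=\mathcal M\rank E$, and the terms subtracted in \eqref{eqn:rank} sum to at most $\mathcal E\rank E$. Theorem \ref{thm:flattening} finishes the proof.
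\end{proof}

One choice of the $a_l$ makes the error term vanish.

\begin{corollary}\label{cor:shifts}
If $m_i$ is the least degree of a generator of $F_i$, then
\[
	\bcrk(f)\ge\frac{m_1m_2\cdots m_{N-1}}{(N-1)!}.
\]
\end{corollary}

\begin{proof}
Take $h=0$, and let the $a_l$ enumerate $\{0,\dots,D\}\setminus\{m_1,\dots,m_{N-1}\}$. If $1\le l\le d$ and $\beta_{i,a_l}\ne0$, then $m_1<\dots<m_i<a_l$. Exactly $a_l-l$ of the $m$'s are less than $a_l$, so $a_l-i\ge l$. Thus $\mathcal E=0$, and $\mathcal M=\gamma_0$ is the stated quotient.
\end{proof}

\begin{example}
For $f=x_1\cdots x_N$ we have $m_i=2i$, and Corollary \ref{cor:shifts} gives Han's bound $2^{N-1}$. The bundle is $\s_{(N-1,\dots,1)}Q$, so the matrix is the one used in \cite{Han26}. This is the homogeneous Ulrich bundle on the second Veronese variety found in \cite{ESW03}.
\end{example}

\subsection{Betti numbers of the determinant}
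For the determinant, $\mathcal E$ will be small but not zero, because the Betti numbers of a given degree lie mostly in a few rows. In this subsection and the next, $f=\Det_n$ and
\[
	N=n^2,\quad D=n(n+1),\quad L=D/2,\quad k=\lceil\log_24n\rceil,\quad\phi_t=\frac{t\pi}{n+1}.
\]

Identify $V^*$ with the block $\mathfrak n\subset\mathfrak{gl}_{2n}$. The $S$-module $\bigwedge^n\Bbbk^{2n}$ is generated by $e_1\wedge\dots\wedge e_n$, and its socle is spanned by $e_{n+1}\wedge\dots\wedge e_{2n}$. For $y\in\mathfrak n$, the element $y^n$ sends the first vector to $n!\det(y)$ times the second. Hence this module is $A$. We apply Theorem \ref{thm:kostant} with $\Omega=\{\pm1,\dots,\pm n\}$. The summand indexed by $X$ has
\begin{equation}\label{eqn:row}
	j=L-\sum_{x\in X}x,\qquad q=j-i=\#\{x\in X\mid x<0\}.
\end{equation}
Indeed, $X$ is obtained from $X_0$ by $i$ moves of one element to the next smaller element of $\Omega$. Each move lowers the sum by $1$, except that a move from $1$ to $-1$ lowers it by $2$.

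The Hilbert series of $A$ is $\sum_q\binom nq^2s^q$. Computing it from the resolution and replacing $s$ by $-s$, we get
\begin{equation}\label{eqn:legendre}
	\sum_{i,j}(-1)^{j-i}\beta_{i,j}s^j=(1+s)^N\sum_q\binom nq^2(-s)^q=(1+s)^D\mathscr L_n\Big(\frac{1-s}{1+s}\Big),
\end{equation}
where $\mathscr L_n$ is the Legendre polynomial.

\begin{lemma}\label{lem:total}
For every $j$ we have $\sum_i\beta_{i,j}\le\binom Dj$.
\end{lemma}

\begin{proof}
Put $\pi_X=\frac1{n!}\prod_{x\in X}|x|$ and define $\pi_Y$ likewise, so that $\pi_X\pi_Y=1$. Apply Theorem \ref{thm:kostant} to the trivial representation of $\mathfrak{gl}_{2n+1}$, with the set $\Omega\cup\{0\}$ and $(a,b)=(n,n+1)$. The resolution is the Koszul complex on $D$ variables. The partition $(X,Y\cup\{0\})$ contributes $\pi_Y\Delta(X)\Delta(Y)/\delta_n^2$ in the degree $j$ given by \eqref{eqn:row}. So these numbers, summed over all $X$ of degree $j$, give at most $\binom Dj$. Taking $(a,b)=(n+1,n)$ gives the same bound with $\pi_X$ in place of $\pi_Y$. Now use $\pi_X+\pi_Y\ge2$.
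\end{proof}

\begin{lemma}\label{lem:rows}
Let $t,j,w$ be integers with $1\le t<n$, $0<j\le L(1-\cos\phi_t)$, and $w\ge4k$. Then
\[
	\sum_{q\ge t+w}b_q(j)\le(D+1)\,3^{-w^2/k}.
\]
\end{lemma}

\begin{proof}
For $s>0$, choose $X$ with probability proportional to $\Delta(X)\Delta(Y)\prod_{x\in X}s^{-x}$. By \eqref{eqn:ensemble}, Lemma \ref{lem:concentration} applies with $\theta=0$, and $\xi$ is the row $q$ of \eqref{eqn:row}. Write $G(s)$ and $q_0(s)$ for the data of that lemma. In the monomial basis, $G(s)$ depends smoothly on $s$. By \eqref{eqn:generating} and \eqref{eqn:legendre}, $\det(1-2G(s))$ is the product of $\mathscr L_n(\frac{1-s}{1+s})$ with a smooth positive function. Its zeros are therefore simple, and at each of them exactly one eigenvalue of $G(s)$ equals $1/2$.

As $s\to0$, the set $X$ equals $X_0$ with probability tending to $1$, so all the eigenvalues tend to $0$. By continuity of the ordered eigenvalues, $q_0(s)$ is at most the number of zeros of $\mathscr L_n$ greater than $\frac{1-s}{1+s}$. The $r$-th largest zero of $\mathscr L_n$ is less than $\cos\frac{(2r-1)\pi}{2n+1}$ by Bruns' inequality \cite[Theorem 6.21.2]{Sze75}. So at most $t$ zeros exceed $\cos\phi_t$.

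Now take $s=j/(D-j)$. Then $\frac{1-s}{1+s}=1-j/L\ge\cos\phi_t$, whence $q_0(s)\le t$. Lemmas \ref{lem:concentration} and \ref{lem:total} give
\[
	s^j\sum_{q\ge t+w}\beta_{j-q,j}\le\Pr[\xi\ge t+w]\sum_{i,j'}\beta_{i,j'}s^{j'}\le3^{-w^2/k}(1+s)^D.
\]
For this $s$, the largest of the $D+1$ terms of $(1+s)^D$ is $\binom Djs^j$. The lemma follows.
\end{proof}

The next lemma describes the alternating sums that occur in $\mathcal M$.

\begin{lemma}\label{lem:euler}
Let $n=2h$. There is a monic polynomial $P$ of degree $n$ such that
\[
	\sum_q(-1)^qb_q(j)=\binom{2n}n\frac{N!}{D!}\,P(j)\qquad(0\le j\le D).
\]
For every real $y$ it satisfies
\[
	(-1)^hP(L+\ii y)\ge\prod_{t=1}^h(y^2+L^2\cos^2\phi_t).
\]
\end{lemma}

\begin{proof}
Denote the alternating sum by $p(j)$, and write $x^{\underline q}=x(x-1)\cdots(x-q+1)$. By \eqref{eqn:legendre},
\[
	p(j)=\sum_q(-1)^q\binom nq^2\frac{\binom N{j-q}}{\binom Dj}=\frac{N!}{D!}\sum_q(-1)^q\binom nq^2j^{\underline q}\,(D-j)^{\underline{n-q}}.
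\]
Together with \eqref{eqn:minors}, this proves the first assertion.

Substituting $s=u/(1-u)$ in \eqref{eqn:legendre} gives $\sum_jp(j)\binom Dju^j(1-u)^{D-j}=\mathscr L_n(1-2u)$. Multiply by $u^r$ with $0\le r<n$ and integrate over $[0,1]$. The right side gives zero, so $\sum_jp(j)(j+1)\cdots(j+r)=0$. Hence $P=P_n$, where $P_0,P_1,\dots$ are the monic orthogonal polynomials for the uniform measure on $\{0,\dots,D\}$. These are the discrete Chebyshev polynomials \cite[Section 2.8]{Sze75}, which satisfy
\[
	P_{r+1}=(x-L)P_r-c_rP_{r-1},\qquad c_r=\frac{r^2((D+1)^2-r^2)}{4(4r^2-1)}.
\]
For $1\le r\le n$ we have $c_r\ge D^2/16=L^2/4$.

The numbers $p_r=\ii^{-r}P_r(L+\ii y)$ satisfy $p_0=1$, $p_1=y$, and $p_{r+1}=yp_r+c_rp_{r-1}$. Since $p_n$ is even in $y$, we may assume $y\ge0$. Then $p_n$ is nondecreasing in each $c_r$. Replacing every $c_r$ by $L^2/4$ turns $P_n(L+x)$ into the scaled Chebyshev polynomial
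\begin{equation}\label{eqn:chebyshev}
	U(x)=\prod_{t=1}^h(x^2-L^2\cos^2\phi_t),\qquad U(L\cos\phi)=\Big(\frac L2\Big)^n\frac{\sin(n+1)\phi}{\sin\phi}.
\end{equation}
This gives the inequality.
\end{proof}

\subsection{Proof of the bound for the determinant}
Lemma \ref{lem:rows} suggests placing the $a_l$ near the Chebyshev nodes $L(1-\cos\phi_t)$. We move some of these nodes to the two ends of $[0,D]$. This shifts the indices of the remaining nodes enough to make $\mathcal E$ negligible, and it costs a factor $O(\sqrt{\log n})$ in $\mathcal M$.

\begin{thmmain}
For all sufficiently large $n$,
\[
	\bwrk(\Det_n)\ge\bcrk(\Det_n)\ge\frac{1}{200\sqrt{\log_2n}}\binom{2n}{n}.
\]
\end{thmmain}

\begin{proof}
Suppose first that $n=2h$ is even and large. Put $w=4k$. For $0\le t\le h$ let
\[
	x_t=L\cos\phi_t,\qquad\wt x_t=\lceil x_t\rceil,\qquad j_t=L-\wt x_t.
\]
Since $\sin u\ge2u/\pi$ on $[0,\pi/2]$, we have
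\begin{equation}\label{eqn:spacing}
	|x_t-x_{t'}|=2L\sin\frac{\phi_t+\phi_{t'}}2\sin\frac{|\phi_t-\phi_{t'}|}2\ge\frac{|t^2-t'^2|}2.
\end{equation}

\emph{Choice of the $a_l$.}
Let $h_v=\lfloor h/2^v\rfloor$, and let $v_0$ be the least $v$ with $h_v\le2^{v+1}w$. As $n$ is large, $v_0\ge1$. Define sets of integers
\[
	R_v=(h_v-2^vw,\,h_v]\quad(0\le v<v_0),\qquad R_{v_0}=[1,h_{v_0}].
\]
They are disjoint, because $R_v\subset(h_{v+1},h_v]$ for $v<v_0$. Let $R$ be their union, $e=|R|$, and $T=\{1,\dots,h\}\setminus R$. For $r\in R_v$ we have $\phi_r\le2^{-v}\pi/2$. Hence
\begin{equation}\label{eqn:removed}
	\sum_{r\in R}\sin^2\phi_r\le\frac{\pi^2w}4\Big(\sum_{v<v_0}2^{-v}+2^{1-v_0}\Big)\le5w.
\end{equation}
Minimality of $v_0$ gives $2^{v_0}w\le2h_{v_0}$, so $e<3h_{v_0}$. Every $t\in T$ exceeds $h_{v_0}$, and thus exceeds both $h/2^{v_0}$ and $2^{v_0-1}w$. Consequently
\begin{equation}\label{eqn:large}
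	e+1\le3t\quad\text{and}\quad t^2\ge hw/2\ge n\qquad(t\in T).
\end{equation}
By \eqref{eqn:spacing} and \eqref{eqn:large}, the integers $j_t$ with $t\in T$ are strictly increasing and lie strictly between $e$ and $L$.

Let $a_0<\dots<a_h$ be the numbers $0,1,\dots,e$ followed by the $j_t$ with $t\in T$, and put $a_{n+1-l}=D-a_l$. Then
\[
	j_t=a_{t+\omega(t)},\qquad\text{where}\quad\omega(t)=\#\{r\in R\mid r>t\}.
\]
If $t\in T\cap(h_{v+1},h_v]$, then $\omega(t)=(2^{v+1}-1)w\ge w$. We apply Theorem \ref{thm:betti} with these $a_l$ and this $h$.

\emph{The main term.}
The sign of $\Pi'(a_l)$ is $(-1)^{n+1-l}$, and $\deg\Pi=\deg P+2$. By Lemma \ref{lem:euler} and the residue theorem,
\[
	\mathcal M=-N\binom{2n}n\sum_{l=0}^h\frac{P(a_l)}{\Pi'(a_l)}=\frac N{2\pi}\binom{2n}n\int_{-\infty}^\infty\frac{-P(L+\ii y)}{\Pi(L+\ii y)}\,dy.
\]
We have $\Pi(L+\ii y)=(-1)^{h+1}\prod_{l=0}^h(y^2+(L-a_l)^2)$. So by Lemma \ref{lem:euler} the integrand is positive and at least
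\[
	\frac1{y^2+L^2}\prod_{r\in R}\frac{y^2+x_r^2}{y^2+L^2}\prod_{t\in T}\frac{y^2+x_t^2}{y^2+\wt x_t^2}\ge\frac1{y^2+L^2}\Big(1-\frac{5wL^2+2hL}{y^2}\Big).
\]
Here we used \eqref{eqn:removed} and $0\le\wt x_t^2-x_t^2\le2L$. For $y^2\ge12wL^2$ the right side is at least $1/(4y^2)$. Therefore
\begin{equation}\label{eqn:main}
	\mathcal M\ge\frac n{n+1}\cdot\frac1{2\pi\sqrt{48k}}\binom{2n}n.
\end{equation}

\emph{The coefficients $\gamma_l$.}
Fix $t\in T\cap(h_{v+1},h_v]$. Then
\[
	|\Pi'(j_t)|=2\wt x_t\prod_{l=0}^e\big((L-l)^2-\wt x_t^2\big)\prod_{t'\in T\setminus\{t\}}|\wt x_t^2-\wt x_{t'}^2|.
\]
Since $L-x_t\ge t^2/2$ and $e+1\le3t$, each factor of the first product is at least $(L^2-x_t^2)(1-6/t)^2$. By \eqref{eqn:spacing}, each factor of the second is at least $|x_t^2-x_{t'}^2|\big(1-\frac2{t|t-t'|}\big)$. By \eqref{eqn:large}, the product of all the correction factors is at least
\[
	(1-6/t)^{6t}\Big(1-\frac{4(1+\ln n)}t\Big)\ge c_0
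\]
for an absolute constant $c_0>0$. From \eqref{eqn:chebyshev} we get $(L^2-x_t^2)|U'(x_t)|=(L/2)^nL(n+1)$. Thus
\[
	|\Pi'(j_t)|\ge c_0\Big(\frac L2\Big)^nL(n+1)\prod_{r\in R}\frac{\sin^2\phi_t}{|\sin^2\phi_r-\sin^2\phi_t|}.
\]
A factor with $r<t$ is at least $1$. A factor with $r>t$ is at least $t^2/r^2$, by concavity of the sine. In the latter case $r\in R_u$ for some $u\le v$, and $r/t\le2^{v+1-u}$. Since $\sum_{u=0}^v2^u(v+1-u)\le2(2^{v+1}-1)$, the product over $R$ is at least $16^{-\omega(t)}$. Finally $D!/(N-1)!\le(2L)^{n+1}$, and so
\begin{equation}\label{eqn:gamma}
	\gamma_{t+\omega(t)}\le\frac{2\cdot4^n\cdot16^{\omega(t)}}{c_0(n+1)}.
\end{equation}

\emph{The error term.}
By \eqref{eqn:normalized} and the symmetry of the $a_l$, the two sums defining $\mathcal E$ are equal. The indices $1\le l\le e$ contribute nothing to the first sum, because $a_l=l$ and $\beta_{i,l}=0$ for $i\le0$. For the other indices we use \eqref{eqn:gamma} and Lemma \ref{lem:rows} with $\omega(t)$ in place of $w$. Since $\omega(t)\ge4k$,
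\[
	16^{\omega(t)}\,3^{-\omega(t)^2/k}\le(16/81)^{\omega(t)}\le4^{-4k}\le(4n)^{-8}.
\]
Hence $\mathcal E=O(4^nn^{-6})$, which is negligible compared with \eqref{eqn:main}. As $2\pi\sqrt{48}<44$ and $k\sim\log_2n$, we obtain
\[
	\bcrk(\Det_n)\ge\frac1{44\sqrt{\log_2n}}\binom{2n}n
\]
for all large even $n$.

\emph{Odd $n$.}
Differentiation does not increase the cactus rank, because a scheme apolar to a form is apolar to its derivatives. Neither does a general linear substitution, because the corresponding projection is defined along any given finite scheme. Passing to closures, we see that derivatives and arbitrary linear substitutions do not increase $\bcrk$. Hence $\bcrk(\Det_n)\ge\bcrk(\Det_{n-1})$. The inequality $\binom{2n-2}{n-1}\ge\frac14\binom{2n}n$ completes the proof.
\end{proof}

\subsection{Proof of the bound for the permanent tensor}
To bound the border tensor rank we need a bundle on the Segre variety. We take a direct sum of the bundles that give the higher-order Koszul flattenings of \cite{HOOS19}. On the diagonal it splits into bundles $\s_\ld Q$, and Lemma \ref{lem:concentration} shows that most of them are close to a staircase.

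\begin{thmmain}
Let $m$ be sufficiently large.
\begin{enumerate}
\item If $c\ge9\sqrt{m\log_2m}$, then $\brk(x_0^cx_1\cdots x_m)=\bwrk(x_0^cx_1\cdots x_m)=2^m$.
\item If $c\ge33\log_2m$, then $(1-m^{-20})2^m\le\brk(x_0^cx_1\cdots x_m)\le2^m$.
\end{enumerate}
\end{thmmain}

\begin{proof}
For $c\ge1$, both ranks are at most $2^m$ by \cite[Theorem 11.2]{LT10}. Put $k=\lceil\log_24m\rceil$. We show that for all integers $w\ge4k$ and $c\ge8w$,
\begin{equation}\label{eqn:perm}
	\brk(x_0^cx_1\cdots x_m)\ge2^m\big(1-4m\cdot3^{-w^2/k}\big).
\end{equation}
With $w=\lceil\sqrt{mk}\rceil$ the right side exceeds $2^m-1$, which gives (1). With $w=4k$ we get (2).

Contracting one tensor factor lowers $c$ by one and does not increase $\brk$. So we may assume $c=2e$, where $e=4w$. Let $f=x_0^{2e}x_1\cdots x_m$, $d=m+2e$, and $\dim V=m+1$. On $(\p V)^d$, with $\cL=\cO(1,\dots,1)$, consider
\[
	E=\big({\textstyle\bigwedge^\bullet}Q\big)^{\boxtimes m}\boxtimes\cO(1)^{\boxtimes e}\boxtimes\cO^{\boxtimes e}.
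\]
Since $(\bigwedge^pQ)^\vee(1)\cong\bigwedge^{m-p}Q$, the bundle $E^\vee\otimes\cL$ is isomorphic to $E$ with its last two groups of factors exchanged. By the dual Cauchy formula, the restriction of $E$ to the diagonal is
\begin{equation}\label{eqn:cauchy}
	E'=\bigoplus_{\ld\subseteq(m^m)}E_\ld\otimes\s_{\ld'}\Bbbk^m,\qquad E_\ld=(\s_\ld Q)(e).
\end{equation}
The natural map $\s_\ld V\otimes S_e\to H^0(E_\ld)$ is nonzero and equivariant with irreducible target, hence surjective. It follows that $H^0(E)\to H^0(E')$ is surjective, and the same holds for $E^\vee\otimes\cL$. As $f$ is symmetric, the functional it defines on $H^0(\cL)$ factors through restriction to the diagonal. Therefore
\begin{equation}\label{eqn:split}
	\rank C_E(f)=\sum_\ld\dim(\s_{\ld'}\Bbbk^m)\cdot\rank C_{E_\ld}(f).
\end{equation}

Encode $\ld$ by the set $X=\{\zeta_1<\dots<\zeta_m\}\subset\{1,\dots,2m\}$, where $\zeta_i=\ld_{m+1-i}+i$. Call $\ld$ \emph{good} if $|\zeta_i-2i|<e$ for all $i$. We claim that a good $\ld$ satisfies
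\begin{equation}\label{eqn:good}
	\rank C_{E_\ld}(f)=2^m\rank E_\ld.
\end{equation}
Let $y_0,\dots,y_m$ be the dual variables, and let $Z\subset\p V$ be the scheme $y_1^2=\dots=y_m^2=0$ of length $2^m$. In the chart $y_0=1$, the functional $f$ is a nonzero multiple of the coefficient of $y_1\cdots y_m$. So it factors through $H^0(\cO_Z(d))$, and it induces a perfect pairing between $H^0(E_\ld|_Z)$ and $H^0(E_\ld^\vee(d)|_Z)$. It remains to check that $H^0(B)\to H^0(B|_Z)$ is surjective for $B=E_\ld$ and for $B=E_\ld^\vee(d)$. By the Koszul resolution of $\cO_Z$, it suffices that $H^i(B(-2i))=0$ for $1\le i\le m$. The $i$-th roots of these two bundles are $\zeta_i+e$ and $2m+1-\zeta_{m+1-i}+e$. For good $\ld$ both are at least $2i$, so Theorem \ref{thm:bott} gives the vanishing. This proves \eqref{eqn:good}.

The summand of \eqref{eqn:cauchy} indexed by $\ld$ has rank $\Delta(X)\Delta(Y)/\delta_m^2$, where $Y=\{1,\dots,2m\}\setminus X$. Choose $\ld$ with probability proportional to this rank. By \eqref{eqn:split}, \eqref{eqn:good}, and Theorem \ref{thm:flattening},
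\[
	\brk(f)\ge2^m\Pr[\ld\text{ is good}].
\]

Fix $1\le\theta<2m$ and let $\xi_\theta(X)=|X\cap[1,\theta]|$. By \eqref{eqn:ensemble} and Lemma \ref{lem:concentration}, there is an integer $q_0$ such that $|\xi_\theta(X)-q_0|<w$ except with probability at most $2\cdot3^{-w^2/k}<1/2$. The sets $X$ and $Y$ have the same distribution, so in some outcome both satisfy this inequality. Since $\xi_\theta(X)+\xi_\theta(Y)=\theta$, we get $|q_0-\theta/2|<w$. Hence, except with probability at most $4m\cdot3^{-w^2/k}$, we have
\[
	|\xi_\theta(X)-\theta/2|<2w\qquad\text{for all }1\le\theta\le2m,
\]
the case $\theta=2m$ being trivial. Taking $\theta=\zeta_i$ gives $|2i-\zeta_i|<4w=e$, so $\ld$ is good. This proves \eqref{eqn:perm}.
\end{proof}

\section{Final remarks}

\subsection{The logarithmic factor}
The loss in Theorem \ref{thmintro:det} comes from the width $w$ in Lemma \ref{lem:rows}, that is, from the overlap between different rows of the Betti table. We do not know whether it can be avoided.

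\begin{question}
Is $\bcrk(\Det_n)=\Theta\big(\binom{2n}n\big)$?
\end{question}

The border Waring rank itself may be much larger than $\binom{2n}n$. A proof of that would have to cross the cactus barrier.

\subsection{The permanent}
The permanent polynomial in $n^2$ variables has the same Hilbert function as $\Det_n$, and hence the same main term $\mathcal M$. Theorem \ref{thmintro:det} would follow for it from an analogue of Lemma \ref{lem:rows}. We have not proved one, as Kostant's theorem does not apply.

For the square permanent tensor, the argument for \eqref{eqn:good} requires the shape to be exactly a staircase, whereas \eqref{eqn:cauchy} contains many nearby shapes. The factor $x_0^c$ in Theorem \ref{thmintro:perm} absorbs this fluctuation. Whether $\brk(x_1\cdots x_n)=2^{n-1}$ for all $n$ remains open.

\end{document}
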